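# COMPLEMENTABLY UNIVERSAL BANACH SPACES DO NOT EXIST IN ANY DENSITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Johnson and Szankowski showed that no separable Banach space contains a complemented copy of every separable Banach space. We settle the corresponding problem for all densities, in ZFC. For an infinite cardinal $\lambda$ it is proved:

- The least density of a space in which every Banach space of density $\lambda$ is complemented is exactly $2^\lambda$.
- Exactly $2^\lambda$ spaces of density $\lambda$ are needed to contain complemented copies of all such spaces.
- If $\lambda^{\aleph_0}=\lambda$ or $\lambda\ge\beth_\omega$, then no space of density $\lambda$ is complementably universal even for the spaces of density $\lambda$ with the metric approximation property. So under GCH the Kadec–Pełczyński theorem fails in every uncountable density.

The first two results follow from a representation theorem (Theorem 1.2). It maps complemented embeddability in density $\lambda$, homomorphically and with cofinal range, to inclusion among the subsets of $2^\lambda$ of size at most $\lambda$.

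## §0 Introduction

The Banach–Mazur theorem places every separable Banach space inside $C[0,1]$. The question changes character when the copy must be the range of a projection. Pełczyński [P1] constructed a space with a basis that contains a complemented copy of every space with a basis. Kadec [Ka] and Pełczyński [P2] showed that one separable space serves in this way for all separable spaces with the bounded approximation property. After Enflo [En] and Davie [D] found spaces without the approximation property, Johnson and Szankowski [JS1] proved that no separable space serves for all separable spaces. For later separable results see [JS2] and [BB].

In uncountable densities, ordinary universality depends on the axioms of set theory. Under GCH there is an isometrically universal space in every density, by Esenin-Volpin [EV]. Shelah and Usvyatsov [SU] derived the non-existence of isometrically universal spaces from suitable failures of GCH. Brech and Koszmider [BK] showed that consistently there is no isomorphically universal space of density continuum.

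There are also positive results for complemented copies. Kubiś [Ku] constructed under CH a space of density $\aleph_1$ that is complementably universal for the spaces of that density with a projectional resolution of the identity. Related constructions appear in [CM].

This leaves the following question.

> Can a Banach space of uncountable density $\lambda$ contain a complemented copy of every Banach space of density $\lambda$, for instance under GCH?

The argument of [JS1] counts separable spaces, and no such count can answer the question once $\lambda\ge2^{\aleph_0}$. Indeed, the sum of all separable spaces has density $2^{\aleph_0}$. We know of no earlier answer for general $\lambda$. We show that the answer is always negative, and that the sum of all spaces of density $\lambda$ already has the least possible density.

The proof attaches to each space $Y$ a set of at most $\operatorname{dens}Y$ subsets of $\lambda$. This set can only grow under complemented embeddings. Bounding the complexity of a class by representing its embeddability relation as set inclusion is a technique of Kojman [Ko]. Here the invariants are read by a vector-valued form of the Enflo–Davie trace. The trace is determined up to a small error by finitely many vectors, yet it preserves exactly a countable list of subspaces. Encoding large structures by distinguished subspaces is familiar from module theory [C]. The rigid structure that we encode is essentially that of Vopěnka, Pultr and Hedrlín [VPH].

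Section 1 proves the representation theorem and the two exact bounds. Section 2 shows that the representation commutes with direct sums, and makes it surjective when $\lambda^+<2^\lambda$. Section 3, which is independent of the other two, treats spaces with the metric approximation property.

**NOTATION.** Banach spaces are real, and operators are bounded and linear. The density $\operatorname{dens}X$ is taken to be at least $\aleph_0$. We write $X\le_cY$ if there are operators $J:X\to Y$ and $P:Y\to X$ with $PJ=\mathrm{id}_X$. Equivalently, $X$ is isomorphic to a complemented subspace of $Y$. A space $Y$ is *complementably universal* for a class if $X\le_cY$ for every $X$ in the class.

Let $\mathcal B_\lambda$ be the set of isomorphism types of Banach spaces of density at most $\lambda$. Each such space is determined by a seminorm on a fixed rational vector space of size $\lambda$, so $|\mathcal B_\lambda|\le2^\lambda$. Following the terminology of [KP], the *complexity* $\operatorname{cp}\mathcal B_\lambda$ is the least size of a cofinal subset of $\langle\mathcal B_\lambda,\le_c\rangle$. A *homomorphism* of quasi-orders is an order preserving map. The set of subsets of $\mathcal A$ of size at most $\lambda$ is $[\mathcal A]^{\le\lambda}$.

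For a scalar function $a$ and a vector $v$, the function $i\mapsto a(i)v$ is denoted by $a\otimes v$. The space $c_0(V)$ consists of the null sequences in $V$, indexed by the positive integers, with the supremum norm $\|\cdot\|_\infty$.

Section 1 rests on two classical theorems.

**0.1 Theorem** (Davie [D]; see [LT, Theorem 2.d.3]). *There is a scalar matrix $M=(a_{ij})_{i,j\ge1}$, with finitely many non-zero entries in each row, such that $M^2=0$, $\sum_ia_{ii}\ne0$, and $\sum_i(\max_j|a_{ij}|)^p<\infty$ for every $p>2/3$.*

**0.2 Theorem** (Kadec–Snobar [KS]). *Every $n$-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt n$.*

We normalize $M$ once and for all. It may be taken real: multiply it by a scalar to make the trace positive, and replace each complex entry by the usual real $2\times2$ block. After scaling, its trace is $1$.

Let $a_i\in c_0$ be the $i$-th row. Permute rows and columns simultaneously so that the positive numbers $\|a_i\|_\infty+2^{-i}$ are arranged in non-increasing order. Taking $p=1/1.45>2/3$ in 0.1, we obtain a constant $C$ such that

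$$\|a_i\|_\infty\le C\,i^{-1.45},\qquad \sum_ia_i(i)=1.\tag{1}$$

Let $W\subseteq c_0$ be the closed linear span of the rows. Then

$$\sum_iw(i)\,a_i=0\qquad\text{for all }w\in W.\tag{2}$$

For a row $w$ this is the equation $M^2=0$. The general case follows by continuity, since $\sum_i\|a_i\|_\infty<\infty$.

## §1 Representing complemented embeddability as set inclusion

The separable case is the following.

**1.1 Theorem** (Johnson–Szankowski [JS1]). *No separable Banach space is complementably universal for the separable Banach spaces.*

We shall not use 1.1. Our main result contains it.

**1.2 Theorem.** *Let $\lambda$ be an infinite cardinal. There are a set $\mathcal A$ of size $2^\lambda$ and an assignment of a set $\Phi(Y)\subseteq\mathcal A$ to every Banach space $Y$ such that:*

*(a) if $X\le_cY$ then $\Phi(X)\subseteq\Phi(Y)$;*

*(b) $|\Phi(Y)|\le\operatorname{dens}Y$;*

*(c) for every $A\in\mathcal A$ there is a space $X_A$ of density $\lambda$ with $A\in\Phi(X_A)$.*

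*In particular, $\Phi:\langle\mathcal B_\lambda,\le_c\rangle\to\langle[\mathcal A]^{\le\lambda},\subseteq\rangle$ is a homomorphism with cofinal range.*

**1.3 Corollary.** *For every infinite $\lambda$, the least density of a space that is complementably universal for the spaces of density $\lambda$ is $2^\lambda$. Moreover, $\operatorname{cp}\mathcal B_\lambda=2^\lambda$.*

*Proof.* If $Y$ is such a space, then $\Phi(Y)=\mathcal A$ by (a) and (c). Hence $\operatorname{dens}Y\ge2^\lambda$ by (b). The $\ell_1$-sum of all members of $\mathcal B_\lambda$ attains this bound.

If $\mathcal D\subseteq\mathcal B_\lambda$ is cofinal, then the sets $\Phi(Y)$ for $Y\in\mathcal D$ cover $\mathcal A$. Each has size at most $\lambda$, so $|\mathcal D|=2^\lambda$. △

The proof of 1.2 has three steps. We first turn spaces with distinguished subspaces into Banach spaces. Next we encode subsets of $\lambda$ by distinguished subspaces. Finally we count.

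**1.4 Definition.** A *system* $\mathbf V=\langle V,(V_j)_{j<\omega}\rangle$ is a Banach space with a sequence of closed subspaces. A *morphism* from $\mathbf V$ to $\mathbf V'$ is an operator $V\to V'$ that maps $V_j$ into $V'_j$ for every $j$.

Put $n_k=2^{10^k}$ for $k<\omega$, so that $n_{k+1}=n_k^{10}$. Fix a sequence $(j_k)_{k<\omega}$ in which every natural number occurs infinitely often. For a system $\mathbf V$, let $V^{(i)}=V_{j_k}$ when $n_k<i\le n_{k+1}$, and let $V^{(1)}=V^{(2)}=\{0\}$.

**1.5 Definition.** $X(\mathbf V)$ is the space of all $x\in c_0(V)$ that can be written as

$$x=\sum_ia_i\otimes\left(i^{1.1}u_i+i^{1.4}v_i\right),\qquad u_i\in V,\quad v_i\in V^{(i)},\tag{3}$$

with $\sum_i(\|u_i\|+\|v_i\|)<\infty$. The norm $\|x\|$ is the infimum of this sum over all such representations.

By (1), formula (3) defines an operator of norm at most $C$ from an $\ell_1$-sum of Banach spaces into $c_0(V)$. The space $X(\mathbf V)$ is the quotient by its kernel, so it is a Banach space. We have

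$$\|x\|_\infty\le C\|x\|,\qquad \|a_i\otimes v\|\le i^{-1.1}\|v\|\ \ (v\in V),\qquad \|a_i\otimes v\|\le i^{-1.4}\|v\|\ \ (v\in V^{(i)}).\tag{4}$$

If $a_i\ne0$, then $v\mapsto a_i\otimes v$ is an isomorphic embedding. Hence $\operatorname{dens}X(\mathbf V)=\operatorname{dens}V$.

**1.6 Definition.** The *symbol* of an operator $S:X(\mathbf V)\to X(\mathbf V')$ is the operator $\sigma(S):V\to V'$ given by

$$\sigma(S)v=\sum_i\big(S(a_i\otimes v)\big)(i).$$

By (4) the series converges absolutely and defines a bounded operator. For $N\ge1$,

$$\sum_{i>N}\big\|\big(S(a_i\otimes v)\big)(i)\big\|\le10\,C\,N^{-0.1}\|S\|\,\|v\|.\tag{5}$$

The symbol is linear in $S$, and $\sigma(\mathrm{id})=\mathrm{id}$ by (1).

**1.7 Proposition.** *The symbol of every operator $S:X(\mathbf V)\to X(\mathbf V')$ is a morphism from $\mathbf V$ to $\mathbf V'$.*

*Proof.* Fix $j$, a vector $v\in V_j$, and a functional $f$ on $V'$ that vanishes on $V'_j$. By the Hahn–Banach theorem it suffices to show that $f(\sigma(S)v)=0$. We may assume that $S$, $v$ and $f$ have norm at most $1$.

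For $x\in X(\mathbf V)$, let $Lx$ be the scalar sequence $m\mapsto f((Sx)(m))$. If $Sx$ is represented as in (3) by vectors $u_i$ and $v_i$, then

$$Lx=\sum_i\left(i^{1.1}f(u_i)+i^{1.4}f(v_i)\right)a_i.\tag{6}$$

Thus $L$ is an operator from $X(\mathbf V)$ into $W$. Put $y_i=L(a_i\otimes v)$. Then

$$f(\sigma(S)v)=\sum_iy_i(i).$$

We first show that every finite rank operator $Q:W\to W$ satisfies

$$\sum_i(Qy_i)(i)=0.\tag{7}$$

It is enough to consider $Qy=\varphi(y)w$ with $\varphi\in W^*$ and $w\in W$. The series $\sum_iw(i)\,a_i\otimes v$ converges absolutely in $X(\mathbf V)$ by (4). Its sum is $0$, since by (2) this is its sum in $c_0(V)$. Applying $\varphi\circ L$ gives $\sum_iw(i)\varphi(y_i)=0$, which is (7).

Now take $k$ with $j_k=j$, and put $n=n_k$. Let $F\subseteq W$ be the span of the vectors $a_i$ and $y_i$ for $i\le n$. Consider the terms of (6).

- The terms with $i\le n$ belong to $F$.
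- For $n<i\le n^{10}$ we have $v_i\in V'_j$, so $f(v_i)=0$.
- For $i>n$ we have $i^{1.1}\|a_i\|_\infty\le Cn^{-0.35}$.
- For $i>n^{10}$ we have $i^{1.4}\|a_i\|_\infty\le Cn^{-0.5}$.

Taking the infimum over the representations of $Sx$, we obtain

$$\operatorname{dist}(Lx,F)\le Cn^{-0.35}\|x\|\qquad\text{for all }x\in X(\mathbf V).\tag{8}$$

By 0.2 there is a projection $Q$ of $W$ onto $F$ with $\|Q\|\le\sqrt{2n}$. It fixes $y_i$ for $i\le n$, and $\|y-Qy\|_\infty\le(1+\sqrt{2n})\operatorname{dist}(y,F)$ for all $y\in W$. Also $v\in V^{(i)}$ for $n<i\le n^{10}$. Therefore (7), (8) and (4) give

$$
\begin{aligned}
|f(\sigma(S)v)|&\le\sum_{i>n}\|y_i-Qy_i\|_\infty\\
&\le(1+\sqrt{2n})\,Cn^{-0.35}\Big(\sum_{n<i\le n^{10}}i^{-1.4}+\sum_{i>n^{10}}i^{-1.1}\Big)\\
&\le(1+\sqrt{2n})\,Cn^{-0.35}\left(2.5\,n^{-0.4}+10\,n^{-1}\right).
\end{aligned}
$$

The last expression is $O(n^{-0.25})$. There are arbitrarily large $k$ with $j_k=j$, so $f(\sigma(S)v)=0$. △

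We come to the second step. Let $D$ be the set of ordinals $\delta\le\lambda$ of cofinality $\omega$. For each $\delta\in D$, fix an increasing sequence $\langle\delta[m]:m<\omega\rangle$ with supremum $\delta$. Given $A\subseteq\lambda$, the *basic relations for $A$* are the following binary relations on $\lambda+1$:

$$=,\qquad<,\qquad R_m=\{(\delta,\delta[m]):\delta\in D\}\quad(m<\omega),\qquad\Delta_A=\{(\alpha,\alpha):\alpha\in A\}.$$

Let $\Gamma_n=(\lambda+1)^n$ and $\Gamma=\bigcup_{n<\omega}\Gamma_n$. Let $(e_s)_{s\in\Gamma}$ be the unit vector basis of $\ell_1(\Gamma)$. A map $\pi:m\to n$ induces an operator $\pi^*:\ell_1(\Gamma_n)\to\ell_1(\Gamma_m)$ by $\pi^*e_s=e_{s\circ\pi}$.

**1.8 Definition.** $\mathbf V_A$ is the system on $\ell_1(\Gamma)$ with the following subspaces:

(i) $\ell_1(\Gamma_n)$, for $n<\omega$;

(ii) $\{x+\pi^*x:x\in\ell_1(\Gamma_n)\}$, for $m<n<\omega$ and $\pi:m\to n$;

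(iii) $\ell_1(\{s\in\Gamma_n:(s(p),s(q))\in\rho\})$, for $p,q<n<\omega$ and each basic relation $\rho$ for $A$.

These are enumerated in type $\omega$ by a rule that does not depend on $A$.

**1.9 Proposition.** *If there is a non-zero morphism from $\mathbf V_A$ to $\mathbf V_B$, then $A\subseteq B$.*

*Proof.* Let $U$ be such a morphism, and put $\mu_s=Ue_s$. By (i), $\mu_s\in\ell_1(\Gamma_n)$ whenever $s\in\Gamma_n$. Applying $U$ to $e_s+e_{s\circ\pi}$ and using (ii), we get

$$\mu_{s\circ\pi}=\pi^*\mu_s\qquad(s\in\Gamma_n,\ \pi:m\to n,\ m<n).\tag{9}$$

When $s,t\in\Gamma_n$ and $\mu_s(t)\ne0$, put $h_{s,t}=\{(s(p),t(p)):p<n\}$. By (iii) for equality, $h_{s,t}$ is a function. By the other instances of (iii), it preserves $<$ and every $R_m$, and it sends members of $A$ to members of $B$.

Let $\mathcal P$ be the set of all these functions. It is non-empty because $U\ne0$. By (9),

$$\mu_s(t)=\sum_{\beta\le\lambda}\mu_{s^\frown\alpha}(t^\frown\beta).$$

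Hence $\mathcal P$ has the following extension property:

$$\text{for every }h\in\mathcal P\text{ and }\alpha\le\lambda\text{ there is }h'\in\mathcal P\text{ with }h\subseteq h'\text{ and }\alpha\in\operatorname{dom}h'.\tag{10}$$

Let $H(\alpha)=\{h(\alpha):h\in\mathcal P,\ \alpha\in\operatorname{dom}h\}$. This set is non-empty by (10). It suffices to show that $H(\alpha)=\{\alpha\}$ for every $\alpha\le\lambda$.

*Each $H(\alpha)$ is countable.* Fix $\varepsilon>0$. Suppose that $N\ge2$ distinct ordinals $\beta_l=h_{s_l,t_l}(\alpha)$, for $1\le l\le N$, have witnesses with $|\mu_{s_l}(t_l)|>\varepsilon$. Let $s$ be the concatenation of $s_1,\dots,s_N$. By (9), $\mu_{s_l}(t_l)$ is the sum of $\mu_s(t)$ over those $t$ in the support of $\mu_s$ whose $l$-th block is $t_l$. Every such $t$ satisfies $h_{s,t}(\alpha)=\beta_l$. So these $N$ subsets of the support are disjoint, and

$$N\varepsilon\le\|\mu_s\|\le\|U\|.$$

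Thus only finitely many members of $H(\alpha)$ have a witness of size greater than $\varepsilon$. This proves countability.

*Each $\beta\in H(\alpha)$ satisfies $\beta\ge\alpha$.* Otherwise take the least $\alpha$ for which some $h\in\mathcal P$ has $h(\alpha)=\beta<\alpha$. By (10) we may assume that $\beta\in\operatorname{dom}h$. Then $h(\beta)<h(\alpha)=\beta$, contrary to minimality.

Put $g(\alpha)=\sup H(\alpha)$, so that $\alpha\le g(\alpha)\le\lambda$. By (10) and the preservation of $<$,

$$\alpha<\alpha'\ \text{ and }\ \beta\in H(\alpha)\quad\Longrightarrow\quad\beta<g(\alpha').\tag{11}$$

In particular, $g$ is non-decreasing.

Suppose that $g(\alpha)>\alpha$ for some $\alpha$. We now adapt the argument of [VPH]. Let $\alpha_0=\alpha$, $\alpha_{n+1}=g(\alpha_n)$ and $\delta=\sup_n\alpha_n$. Then $\delta>\alpha$. We claim that

$$\delta\in D,\qquad g(\gamma)\le\delta\ \text{ for all }\gamma<\delta.\tag{12}$$

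The second assertion follows from monotonicity, since every $\gamma<\delta$ lies below some $\alpha_n$. The first is clear if the $\alpha_n$ are strictly increasing. Otherwise there is $n$ with $\alpha_n<g(\alpha_n)=\delta=g(\delta)$. By (11), the countable set $H(\alpha_n)$ lies strictly below its supremum $\delta$. So again $\operatorname{cf}\delta=\omega$.

Let $\delta'\in H(\delta)$. For each $m$, (10) and the preservation of $R_m$ show that $\delta'\in D$ and $\delta'[m]\in H(\delta[m])$. By (12), $\delta'[m]\le\delta$ for all $m$. Hence $\delta'\le\delta$, and so $H(\delta)=\{\delta\}$. Using (10) and $R_m$ once more, we get $H(\delta[m])=\{\delta[m]\}$ for every $m$.

Choose $m$ with $\delta[m]\ge\alpha$. Since $g$ is non-decreasing and fixes $\delta[m]$, induction gives $\alpha_n\le\delta[m]$ for all $n$. This contradicts $\sup_n\alpha_n=\delta$. Therefore $H(\alpha)=\{\alpha\}$ for all $\alpha$, and $A\subseteq B$. △

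*Proof of Theorem 1.2.* Fix a family $\mathcal A$ of $2^\lambda$ subsets of $\lambda$, none of which contains another. For example, split $\lambda$ into $\lambda$ pairs and take the sets that meet each pair in exactly one point.

Let $X_A=X(\mathbf V_A)$, which has density $\lambda$. Let $e=e_\emptyset\in\ell_1(\Gamma)$. Define

$$\Phi(Y)=\{A\in\mathcal A:\ \sigma(PJ)e\ne0\text{ for some operators }J:X_A\to Y\text{ and }P:Y\to X_A\}.\tag{13}$$

If $X\le_cY$, then every operator that factors through $X$ also factors through $Y$. This gives (a). Since $\sigma(\mathrm{id})e=e$, we have (c). For $\mathcal X\in[\mathcal A]^{\le\lambda}$, the $\ell_1$-sum $Y$ of the spaces $X_A$ with $A\in\mathcal X$ satisfies $\mathcal X\subseteq\Phi(Y)$. So the last assertion of the theorem will follow from (b).

To prove (b), fix a dense set $E\subseteq Y$ of size at most $\operatorname{dens}Y$. For each $A\in\Phi(Y)$, choose witnesses $J_A,P_A$ to (13), scaled so that $\|\sigma(P_AJ_A)e\|=1$. Then choose, in this order:

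- a positive integer $K\ge\|J_A\|,\|P_A\|$;
- a positive integer $N$ with $10\,CK^2N^{-0.1}\le1/4$;
- points $d_1,\dots,d_N\in E$ with $\|J_A(a_i\otimes e)-d_i\|\le1/(8CKN)$ for $i\le N$.

There are at most $\operatorname{dens}Y$ tuples $(K,N,d_1,\dots,d_N)$. It suffices to show that the tuple determines $A$.

Suppose that $A$ and $B$ receive the same tuple. Compare the series that define $\sigma(P_BJ_A)e$ and $\sigma(P_BJ_B)e$. For $i\le N$, their $i$-th terms differ by at most

$$CK\cdot\frac{2}{8CKN}=\frac1{4N},$$

by (4). By (5), each of the two tails beyond $N$ has norm at most $1/4$. Hence

$$\|\sigma(P_BJ_A)e-\sigma(P_BJ_B)e\|\le3/4.$$

It follows that $\sigma(P_BJ_A)\ne0$. By 1.7 this symbol is a morphism from $\mathbf V_A$ to $\mathbf V_B$. By 1.9, $A\subseteq B$, and therefore $A=B$. △

## §2 Continuity and surjectivity

In this section $\mathcal A$, $X_A$ and $\Phi$ are those of the preceding proof. We show that a direct sum has no invariants other than those of its summands.

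**2.1 Claim** (Continuity). *If $Y$ is the $\ell_1$-sum of a family $(Y_\gamma)_{\gamma\in I}$, then $\Phi(Y)=\bigcup_{\gamma\in I}\Phi(Y_\gamma)$.*

*Proof.* The inclusion $\supseteq$ follows from 1.2(a). Conversely, let $J$ and $P$ witness that $A\in\Phi(Y)$. For finite $F\subseteq I$, let $Q_F$ be the coordinate projection onto the summands in $F$.

The operators $PQ_FJ$ are uniformly bounded and converge pointwise to $PJ$. By (5), $\sigma(PQ_FJ)e$ converges to $\sigma(PJ)e\ne0$. By linearity, some $\gamma\in I$ has $\sigma(PQ_{\{\gamma\}}J)e\ne0$. Thus $A\in\Phi(Y_\gamma)$. △

We use Hajnal's free set theorem [H] in the following form. Suppose that $\theta<|S|$ are infinite cardinals, and that $f(x)\subseteq S$ has size less than $\theta$ for every $x\in S$. Then there is $S'\subseteq S$ of size $|S|$ such that $y\notin f(x)$ for all distinct $x,y\in S'$.

**2.2 Corollary.** *If $\lambda^+<2^\lambda$, there is a surjective homomorphism from $\langle\mathcal B_\lambda,\le_c\rangle$ onto $\langle[2^\lambda]^{\le\lambda},\subseteq\rangle$. It has a right inverse that is an order embedding.*

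*Proof.* Apply the free set theorem to $A\mapsto\Phi(X_A)$ with $\theta=\lambda^+$. We obtain $\mathcal A'\subseteq\mathcal A$ of size $2^\lambda$ such that $\Phi(X_A)\cap\mathcal A'=\{A\}$ for all $A\in\mathcal A'$.

Put $\Phi'(Y)=\Phi(Y)\cap\mathcal A'$. For $\mathcal X\in[\mathcal A']^{\le\lambda}$, let $\Psi(\mathcal X)$ be the $\ell_1$-sum of the $X_A$ with $A\in\mathcal X$. Both maps are homomorphisms, and $\Phi'(\Psi(\mathcal X))=\mathcal X$ by 2.1. △

## §3 Spaces with the metric approximation property

A space has the *metric approximation property* if its identity can be approximated, uniformly on compact sets, by finite rank operators of norm at most $1$. The separable spaces with this property are all complemented in the space of Kadec and Pełczyński. We show that this has no analogue at any cardinal $\lambda$ satisfying:

$(\dagger)$ There is a family of $\lambda$ countably infinite subsets of $\lambda$ such that every subset of $\lambda$ of size $\lambda$ contains one of them.

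Condition $(\dagger)$ clearly holds if $\lambda^{\aleph_0}=\lambda$. It also holds for every $\lambda\ge\beth_\omega$. Indeed, Shelah's revised GCH theorem [S] gives an infinite regular $\theta<\beth_\omega$ and a family of $\lambda$ subsets of $\lambda$, each of size $\theta$, such that every subset of $\lambda$ of size $\theta$ is a union of fewer than $\theta$ of them. Choose a countably infinite subset of each member. In particular, under GCH every uncountable cardinal satisfies $(\dagger)$.

**3.1 Theorem.** *Suppose that the infinite cardinal $\lambda$ satisfies $(\dagger)$. There are spaces $Z_\alpha$, for $\alpha<\lambda^+$, of density $\lambda$ and with the metric approximation property, such that for every $Y$ of density at most $\lambda$ the set $\{\alpha:Z_\alpha\le_cY\}$ is bounded in $\lambda^+$.*

The spaces are vector-valued long James spaces (see [J] and [Ed]) built over well-founded trees. Ordinal ranks are a classical obstruction to universality of Banach spaces [Bo]. Well-founded trees are applied to complemented copies of separable spaces in [BB]. The repeated pigeonhole argument below is that of [DHV], in the uncountable form given in [Ko, 1.7].

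Let $T_\alpha$ be the tree of finite strictly decreasing sequences of ordinals below $\alpha$, including the empty sequence. Write $|t|$ for the length of $t$, and $t^-$ for the predecessor of $t\ne\emptyset$.

Let $U_\alpha$ be the weighted $\ell_1$-space on $T_\alpha$ whose basis vectors $b_t$ have norm $2^{-|t|}$. Define an operator $\partial$ on $U_\alpha$ by

$$\partial b_\emptyset=b_\emptyset,\qquad\partial b_t=b_t-b_{t^-}\quad(t\ne\emptyset).$$

Then $\|\partial\|\le3$. Moreover, *$\partial$ is injective*. For if $\partial u=0$, then each coefficient $u(t)$ is the sum of the coefficients at the immediate successors of $t$. A non-zero coefficient would therefore yield an infinite branch of $T_\alpha$.

Put $v_t=\sum_{s\subseteq t}b_s$. Then

$$1\le\|v_t\|\le2,\qquad\|\partial v_t\|=\|b_t\|=2^{-|t|},\qquad\|v_{t'}-v_t\|\le2^{-|t|}\ \text{ for }t\subseteq t'.\tag{14}$$

**3.2 Definition.** For $x:\lambda\to U_\alpha$, let

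$$\operatorname{var}_p(x)=\sup_{\eta_0<\dots<\eta_r<\lambda}\Big(\sum_{l<r}\|x(\eta_{l+1})-x(\eta_l)\|^p\Big)^{1/p},\qquad\|x\|=\operatorname{var}_4(x)+\operatorname{var}_2(\partial x),$$

where $\partial$ acts pointwise. The functions of finite norm that tend to $0$ at $\lambda$ form a Banach space. Let $\chi_\xi$ be the indicator function of $[0,\xi]$. The space $Z_\alpha$ is the closed span of the functions $\chi_\xi\otimes v$, for $\xi<\lambda$ and $v\in U_\alpha$.

The density of $Z_\alpha$ is $\lambda$. For $x\in Z_\alpha$ and $v\in U_\alpha$,

$$\sup_\eta\|x(\eta)\|\le\|x\|,\qquad\|\chi_\xi\otimes v\|=\|v\|+\|\partial v\|\le4\|v\|.\tag{15}$$

**3.3 Claim.** *$Z_\alpha$ has the metric approximation property.*

*Proof.* Let $F\subseteq\lambda$ and $S\subseteq T_\alpha$ be finite and non-empty, with $S$ closed under initial segments. It suffices to find finite rank operators, of norm arbitrarily close to $1$, that fix $\chi_\xi\otimes b_t$ for all $\xi\in F$ and $t\in S$.

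For $\eta\le\max F$, let $(E_Fx)(\eta)$ be the value of $x$ at the least member of $F$ that is at least $\eta$. For $\eta>\max F$, let it be $0$. The successive values of $E_Fx$ are values of $x$, in their original order, followed by the limit $0$. So $E_F$ has norm $1$. It is a projection onto the span of the functions $\chi_\xi\otimes v$ with $\xi\in F$.

Let $h$ bound the lengths of the members of $S$, and take $N>h$. For $t=(\beta_1,\dots,\beta_n)$ with $n\le N$, let $m$ be greatest with $t{\restriction}m\in S$. Define $r(t)$ by replacing $\beta_i$ with $\min(\beta_i,N-i)$ for each $i>m$. This sequence is again strictly decreasing. The map $r$ has finite range, fixes $S$, and preserves lengths and predecessors.

Let $w(n)$ equal $1$ for $n\le h$, decrease linearly to $0$ at $n=N$, and remain $0$ thereafter. Put $Rb_t=w(|t|)\,b_{r(t)}$ for $|t|\le N$, and $Rb_t=0$ otherwise. Then $R$ has finite rank and norm $1$. For $1\le|t|\le N$,

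$$(\partial R-R\partial)b_t=\big(w(|t|-1)-w(|t|)\big)\,b_{r(t^-)}.$$

For all other $t$ the left side is $0$. Hence $\|\partial R-R\partial\|\le2/(N-h)$.

A function $x$ in the range of $E_F$ has at most $|F|$ jumps, so $\operatorname{var}_2(x)\le|F|\operatorname{var}_4(x)$. Letting $R$ act pointwise, we get

$$\|Rx\|\le\operatorname{var}_4(x)+\operatorname{var}_2(\partial x)+\frac{2}{N-h}\operatorname{var}_2(x)\le\Big(1+\frac{2|F|}{N-h}\Big)\|x\|.$$

For large $N$, the operators $RE_F$ are as required. △

**3.4 Claim.** *Let $\xi_0<\xi_1<\dots<\lambda$, and let $v\in U_\alpha$ have norm at least $1$. There are no sequence $(z_k)$ in $Z_\alpha$ and constant $L$ such that:*

*(a) $\|z_k-\chi_{\xi_k}\otimes v\|\le1/3$ for every $k$;*

*(b) $\big\|\sum_{l=1}^{2n}(-1)^lz_{k_l}\big\|\le Ln^{1/4}$ whenever $n\ge1$ and $k_1<\dots<k_{2n}$.*

*Proof.* Suppose that they exist. By (a) the sequence is bounded. It is also weakly Cauchy. Otherwise some functional $\varphi$ takes on it infinitely many values below $c$ and infinitely many above $c'>c$. Then (b) gives $n(c'-c)\le\|\varphi\|Ln^{1/4}$ for all $n$, which is absurd.

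By Schur's theorem, weakly Cauchy sequences in $U_\alpha$ converge in norm. So every operator from $Z_\alpha$ to $U_\alpha$ sends $(z_k)$ to a convergent sequence. Note also that every sequence of finite $4$-variation in $U_\alpha$ converges.

It follows that both iterated limits

$$u=\lim_m\lim_kz_k(\xi_m),\qquad u'=\lim_k\lim_mz_k(\xi_m)$$

exist in norm. For $u$, evaluation at $\xi_m$ is an operator, and the sequence of inner limits has $4$-variation at most $\sup_k\|z_k\|$. For $u'$, the map $z\mapsto\lim_mz(\xi_m)$ is an operator.

By (a) and (15), $\|u-v\|\le1/3$ and $\|u'\|\le1/3$. Hence $u\ne u'$. Since $\partial$ is injective, $d=\|\partial(u-u')\|$ is positive.

Fix $n\ge1$ and $\varepsilon>0$. Choose $k_1<m_1<k_2<m_2<\dots<k_{2n}<m_{2n}$ successively, each large enough, so that

$$\|z_{k_l}(\xi_{m_i})-u\|<\varepsilon\ \text{ for }l>i,\qquad\|z_{k_l}(\xi_{m_i})-u'\|<\varepsilon\ \text{ for }l\le i.$$

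Let $z=\sum_{l=1}^{2n}(-1)^lz_{k_l}$. For $2\le i\le2n$, the increment $z(\xi_{m_i})-z(\xi_{m_{i-1}})$ lies within $4n\varepsilon$ of $(-1)^i(u'-u)$. For small $\varepsilon$ this gives

$$\|z\|\ge\operatorname{var}_2(\partial z)\ge\frac d2\sqrt{2n-1}.$$

For large $n$ this contradicts (b). △

*Proof of Theorem 3.1.* Suppose that $\operatorname{dens}Y\le\lambda$ and that $Z_\alpha\le_cY$ for unboundedly many $\alpha<\lambda^+$. Then there are an unbounded set $I\subseteq\lambda^+$, an integer $K$, and operators

$$J_\alpha:Z_\alpha\to Y,\qquad P_\alpha:Y\to Z_\alpha\qquad(\alpha\in I)$$

of norm at most $K$ with $P_\alpha J_\alpha=\mathrm{id}$. Fix a dense set $E\subseteq Y$ of size at most $\lambda$. Choose $\varepsilon>0$ and $N\ge1$ such that

$$K\left(3\varepsilon+4K2^{-N}\right)\le1/3.\tag{16}$$

Consider pairs $(\alpha,t)$ with $\alpha\in I$ and $\emptyset\ne t\in T_\alpha$. Call a set of pairs *large* if the last entries of its sequences $t$ are unbounded in $\lambda^+$. Three facts are immediate:

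- The set of all pairs with $|t|=N$ is large.
- If a large set is split into at most $\lambda$ parts, then one part is large.
- If $\mathcal T$ is large, so is $\{(\alpha,t):(\alpha,t^-)\in\mathcal T\}$.

For each pair with $|t|=N$, choose $f_{\alpha,t}:\lambda\to E$ such that

$$\|J_\alpha(\chi_\xi\otimes v_t)-f_{\alpha,t}(\xi)\|<\varepsilon\qquad\text{for all }\xi<\lambda.$$

Transfer a family witnessing $(\dagger)$ to the set $\lambda\times E$. The graph of each $f_{\alpha,t}$ contains a member of this family. On some large set $\mathcal T$ of these pairs, the same member works. Choose $\xi_0<\xi_1<\cdots$ in its domain. Then

$$\|J_\alpha(\chi_{\xi_k}\otimes v_t)-J_\beta(\chi_{\xi_k}\otimes v_s)\|<2\varepsilon\qquad\text{for }(\alpha,t),(\beta,s)\in\mathcal T\text{ and }k<\omega.\tag{17}$$

Using the three facts, choose recursively large sets $\mathcal T_k$ of pairs with $|t|=N+k$, and points $y_k\in E$, such that $\mathcal T_0\subseteq\mathcal T$, such that $(\alpha,t)\in\mathcal T_{k+1}$ implies $(\alpha,t^-)\in\mathcal T_k$, and such that

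$$\|J_\alpha(\chi_{\xi_k}\otimes v_t)-y_k\|<\varepsilon2^{-k}\qquad\text{for all }(\alpha,t)\in\mathcal T_k.\tag{18}$$

Fix one pair $(\beta,s)\in\mathcal T$ and put $z_k=P_\beta y_k\in Z_\beta$. We check both conditions of 3.4 with $v=v_s$.

For (a), pick $(\alpha,t)\in\mathcal T_k$. Then $(\alpha,t{\restriction}N)\in\mathcal T$. By (18), (14), (15) and (17),

$$\|y_k-J_\beta(\chi_{\xi_k}\otimes v_s)\|\le\varepsilon+4K2^{-N}+2\varepsilon.$$

Apply $P_\beta$ and use (16).

For (b), let $k_1<\dots<k_{2n}$. Pick $(\alpha,t)\in\mathcal T_{k_{2n}}$, and put $t_l=t{\restriction}(N+k_l)$. Then $(\alpha,t_l)\in\mathcal T_{k_l}$. Let

$$x=\sum_{l=1}^{2n}(-1)^l\chi_{\xi_{k_l}}\otimes v_{t_l}\in Z_\alpha.$$

The scalar function $\sum_l(-1)^l\chi_{\xi_{k_l}}$ takes only the values $0$ and $1$, and has $2n$ jumps. So (14) gives

$$\operatorname{var}_4(x)\le(2n)^{1/4}\|v_t\|+\sum_l\|v_t-v_{t_l}\|\le2(2n)^{1/4}+2,\qquad\operatorname{var}_2(\partial x)\le\sum_l2^{-|t_l|}\le2.$$

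By (18), $\sum_l(-1)^ly_{k_l}$ lies within $2\varepsilon$ of $J_\alpha x$. Therefore

$$\Big\|\sum_{l=1}^{2n}(-1)^lz_{k_l}\Big\|\le K^2\left(2(2n)^{1/4}+4\right)+2K\varepsilon.$$

This is (b) for a suitable $L$, and contradicts 3.4. △

**Discussion.** For the class of all Banach spaces, Corollary 1.3 is a complete answer and needs no assumption on cardinal arithmetic. Under CH, the space $\ell_\infty/c_0$ contains every Banach space of density $\aleph_1$ isometrically. Yet density $2^{\aleph_1}$ is required if all the copies are to be complemented. Under the same hypothesis, Theorem 3.1 shows that the projectional resolutions in Kubiś's theorem cannot be replaced by the metric approximation property.

Theorem 3.1 is less complete. We have not proved it for uncountable cardinals that fail $(\dagger)$. Any such cardinal lies below $\beth_\omega$ and satisfies $\lambda<\lambda^{\aleph_0}$.
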